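\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dst}{dstab}
\DeclareMathOperator{\sdst}{sdstab}
\def\h{\widetilde{H}}
\def\x{\mathbf x}
\def\L{\mathcal L}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Exact stability index of cover ideals]{The exact index of depth stability of cover ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C15, 13D02, 05E40, 05C70}
\keywords{Cover ideal, Symbolic power, Depth function, Ordered matching, Regularity}

\begin{abstract}
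Let $J(G)\subseteq R$ be the cover ideal of a graph $G$. For every graph and every $n$, we compute $\depth R/J(G)^{(n)}$ from the regularities of disjoint pieces of $G$ arranged like the edges of an ordered matching. This replaces the bound $\sdst(J(G))\le(\ell(G)+1)/2$ of Binh, Hang, Hien and Trung by an exact formula. Their bound is attained if $G$ has no induced cycle of length $3$, $5$, $6$ or $8$, but in general it can be arbitrarily far from the true value. A conjecture of Hang, Tam and Vu on weakly chordal graphs is proved for bipartite and for strongly chordal graphs, and disproved for chordal graphs. We also find all depth functions of cover ideals of bipartite graphs, up to an additive constant.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ and put $R=K[x_1,\ldots,x_r]$. If $I\subset R$ is a square-free monomial ideal, both sequences $\depth R/I^n$ and $\depth R/I^{(n)}$ are eventually constant (see \cite{B,HKTT}). The indices from which they stay constant are denoted by $\dst(I)$ and $\sdst(I)$, respectively.

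We determine the second index for the \emph{cover ideal}
$$J(G)=\bigcap_{uv\in E}(x_u,x_v)$$
of an arbitrary graph $G=(V,E)$ with $V=\{1,\ldots,r\}$ and $E\neq\emptyset$. Following Constantinescu and Varbaro \cite{CV}, a matching $M=\{u_1v_1,\ldots,u_sv_s\}$ is \emph{ordered} if the vertices $u_i$ are pairwise non-adjacent and $u_iv_j\in E$ only when $i\le j$. Write $\nu(G)$, $\nu_0(G)$ and $\nu'(G)$ for the largest size of a matching, an ordered matching and an induced matching. Let $\ell(M)$ be the largest length of an $M$-alternating path, and let $\ell(G)$ be the minimum of $\ell(M)$ over the ordered matchings of size $\nu_0(G)$.

Hoa, Kimura, Terai and Trung \cite{HKTT} showed that $\depth R/J(G)^{(n)}$ decreases weakly to $r-1-\nu_0(G)$, and that $\sdst(J(G))\le 2\nu_0(G)-1$. A refinement was given by Seyed Fakhari and Yassemi \cite{SY}. Binh, Hang, Hien and Trung \cite[Theorem 2.5]{BHHT} proved
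\begin{equation}\label{old}
\sdst(J(G))\le(\ell(G)+1)/2,
\end{equation}
with equality if $G$ has a perfect ordered matching, or if $\nu(G)=\nu_0(G)$ and $G$ has no $5$-cycle. Recently Hang, Tam and Vu \cite[Theorem 1.3]{HTV} extended \eqref{old} to all powers. If $\alpha_n(G)$ is the largest size of an ordered matching $M$ with $\ell(M)\le 2n-1$, then
\begin{equation}\label{htv}
\depth R/J(G)^{(n)}\le r-1-\alpha_n(G).
\end{equation}
They proved equality for forests and conjectured it for all weakly chordal graphs \cite[Conjecture 2.13]{HTV}.

To obtain equalities for all graphs, we replace the edges of an ordered matching by subgraphs. Let $k=\lfloor n/2\rfloor$. An \emph{$n$-layering} $\L$ of $G$ is a family of pairwise disjoint, possibly empty, sets $A_1,B_1,\ldots,A_k,B_k,C\subseteq V$, with $C=\emptyset$ if $n$ is even, such that:
\begin{enumerate}
\item $A_1\cup\cdots\cup A_k$ is independent and has no neighbor in $C$;
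\item if some edge joins $A_i$ to $B_j$, then $i\le j$.
\end{enumerate}
Its \emph{layers} are the bipartite graphs $G(A_i,B_i)$, formed by the edges between $A_i$ and $B_i$, together with the \emph{core} $G[C]$. For a graph $H$ with edge ideal $I(H)$, put $\rho(H)=\reg K[V(H)]/I(H)$. One always has $\rho(H)\le\nu_0(H)$, and we call $H$ \emph{saturated} when equality holds. We write $\rho(\L)$, $\nu_0(\L)$, and so on, for the sums of these invariants over the layers.

\medskip
\noindent{\bf Theorem 1.} (see Theorems \ref{main} and \ref{stab}) {\it For every graph $G$ and every $n\ge1$,
$$\depth R/J(G)^{(n)}=r-1-\max\{\rho(\L)\mid \L\text{ is an $n$-layering of }G\}.$$
Moreover, $\sdst(J(G))$ is the least $n$ for which $G$ has an $n$-layering $\L$ with saturated layers and $\nu_0(\L)=\nu_0(G)$.}
\medskip

The bounds \eqref{old} and \eqref{htv} result from allowing only layers that consist of disjoint edges. The closest earlier result is a formula of Dung, Hang and Vu (see \cite[Theorem 2.7]{HTV}). It expresses the depth through the regularities of all subgraphs with edge set $\{uv\in E\mid a_u+a_v\le n-1\}$, where $a\in\mathbb N^r$. The new point is that it suffices to consider subgraphs which fall apart into layers, and the possible layers do not depend on $n$. Questions about all powers thus become questions about edge ideals of layers. This yields purely combinatorial answers for large classes of graphs.

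\medskip
\noindent{\bf Theorem 2.} (see Theorems \ref{girth}, \ref{whole} and Proposition \ref{pent}) {\it Equality holds in \eqref{old} in each of the following cases:
\begin{enumerate}
\item $G$ has no induced cycle of length $3$, $5$, $6$ or $8$;
\item $\nu(G)=\nu_0(G)$ and $G$ has no induced pentagon;
\item $G$ is chordal bipartite or strongly chordal.
\end{enumerate}
In the last case, equality holds in \eqref{htv} for all $n$.}
\medskip

Case (1) covers all graphs of girth at least $9$, and none of the four lengths can be omitted. On the other hand, the conjecture of Hang, Tam and Vu fails for a chordal graph with eight vertices (Example \ref{sun}), and its error is unbounded (Corollary \ref{gap}). For bipartite graphs we determine exactly what can happen.

\medskip
\noindent{\bf Theorem 3.} (see Theorems \ref{triples} and \ref{functions}) {\it
\begin{enumerate}
\item Positive integers $\delta,\lambda,d$ occur as $\dst(J(G))$, $(\ell(G)+1)/2$, $\nu_0(G)$ for a bipartite graph $G$ if and only if $\delta\le\lambda\le(d+\delta)/2$.
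\item A function $f\colon\mathbb Z_{>0}\to\mathbb Z_{>0}$ has the form $f(n)=\pd J(G)^n$ for a bipartite graph $G$ if and only if $f$ is bounded and non-decreasing and $f(n)/n$ is non-increasing.
\end{enumerate}}
\medskip

Theorem 1 is not purely combinatorial, and no formula for all graphs can be, because $\sdst(J(G))$ depends on the characteristic of $K$ \cite[Example 2.9]{BHHT}. The theorem shows that the field enters only through the question of which layers are saturated.

\section{Preliminary}

This section fixes notation and lists the known results that we use. All homology is taken with coefficients in $K$.

\subsection{Graphs}
Graphs are finite and simple. Auxiliary graphs, such as layers, may have no edges or no vertices. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $G[U]$ for the subgraph induced on $U$. In an ordered matching $u_1v_1,\ldots,u_sv_s$, we call $u_i$ the \emph{free vertex} and $v_i$ its \emph{partner}.

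An $M$-\emph{alternating path} is a walk in $G[V(M)]$ whose edges lie alternately in $M$ and outside $M$. Vertices may repeat. This is the convention behind \cite[Lemma 1.11]{BHHT}, which shows that $\ell(M)$ is finite for ordered $M$. Allowing end vertices outside $V(M)$ would only weaken \eqref{old} and \eqref{htv}. Every alternating path extends to one that begins and ends with edges of $M$. Hence $\ell(M)$ is odd, and
\begin{equation}\label{lambda}
(\ell(G)+1)/2=\min\{n\mid\alpha_n(G)=\nu_0(G)\}.
\end{equation}

\begin{lem}[cf. {\cite[Lemma 3.4]{HT}}]\label{side}
A bipartite graph with sides $X,Y$ has a maximum ordered matching whose free vertices lie in $X$.
\end{lem}
\begin{proof}
Take any maximum ordered matching. List first the edges whose free vertex lies in $Y$, in reverse order and with the roles of their ends exchanged. Then list the other edges in their original order. No free vertex of the new list is adjacent to an earlier partner.
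\end{proof}

A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least $5$. It is \emph{chordal bipartite} if it is bipartite and has no induced cycle of length at least $6$. An \emph{odd chord} of an even cycle is a chord whose ends are at odd distance along the cycle. A chordal graph is \emph{strongly chordal} if every even cycle of length at least $6$ has an odd chord (see \cite{F}). Chordal graphs and chordal bipartite graphs are weakly chordal.

\subsection{Betti numbers}
For a monomial ideal $I$ and $c\in\mathbb N^r$, the \emph{upper Koszul complex} $\mathcal K^c(I)$ consists of the sets $\tau\subseteq\{1,\ldots,r\}$ such that $\x^c/\prod_{v\in\tau}x_v$ is a monomial in $I$.

\begin{lem}[{\cite[Theorem 1.34]{MS}}]\label{koszul}
$\beta_{i,c}(I)=\dim_K\h_{i-1}(\mathcal K^c(I))$.
\end{lem}

\subsection{Edge ideals}
Let $\Delta(H)$ be the complex of independent sets of a graph $H$. By Hochster's formula \cite[Corollary 5.12]{MS},
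\begin{equation}\label{hoch}
\rho(H)=\max\{d\mid\h_{d-1}(\Delta(H[U]))\ne0\text{ for some }U\subseteq V(H)\}.
\end{equation}
In particular, $\rho$ does not increase on passing to an induced subgraph, and it is additive over disjoint unions. If $H$ has an isolated vertex, then $\Delta(H)$ is a cone and has no reduced homology.

\begin{lem}\label{known} Let $H$ be a graph.
\begin{enumerate}
\item $\nu'(H)\le\rho(H)\le\nu_0(H)\le\nu(H)$ {\rm(\cite[Lemma 2.2]{K}, \cite[Remark 4.8]{CV})}.
\item If $H$ is weakly chordal, then $\rho(H)=\nu'(H)$ {\rm\cite{W}}.
\item $\rho(H)=\nu(H)$ if and only if each component of $H$ is a pentagon or satisfies $\nu'=\nu$ {\rm\cite[Theorem 11]{Tr}}.
\end{enumerate}
\end{lem}

For $d\ge1$, call $H$ \emph{$d$-critical} if $\rho(H)\ge d$ and $\rho(H\setminus v)<d$ for every vertex $v$. Any graph with $\rho\ge d$ has a $d$-critical induced subgraph. Such graphs were studied under the name \emph{prime} in \cite{BC}. We recall the proof of their basic properties.

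\begin{lem}\label{crit}
A $d$-critical graph $H$ has no isolated vertex. It satisfies $\rho(H\setminus N[v])\ge d-1$ and $N(u)\not\subseteq N(v)$ for all distinct vertices $u,v$.
\end{lem}
\begin{proof}
By \eqref{hoch}, $\h_{i-1}(\Delta(H))\ne0$ for some $i\ge d$, so $H$ has no isolated vertex. In the exact sequence
$$\h_{i-1}(\Delta(H\setminus v))\to\h_{i-1}(\Delta(H))\to\h_{i-2}(\Delta(H\setminus N[v]))$$
the first term vanishes, so the last does not. Thus $\rho(H\setminus N[v])\ge d-1$, and $H\setminus N[v]$ has no isolated vertex. If $N(u)\subseteq N(v)$, then $u$ would be one.
\end{proof}

For a bipartite graph $H$ with sides $X,Y$, put
$$\Gamma(H)=\{\sigma\subseteq Y\mid\sigma\cap N(x)=\emptyset\text{ for some }x\in X\}.$$

\begin{lem}[see \cite{NR}]\label{susp}
If $X,Y\ne\emptyset$, then $\h_i(\Delta(H))\cong\h_{i-1}(\Gamma(H))$.
\end{lem}
\begin{proof}
The stars of the vertices of $X$ have contractible union, since every intersection of these stars is a cone. This union and the simplex on $Y$ cover $\Delta(H)$ and meet in $\Gamma(H)$. Apply the Mayer--Vietoris sequence.
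\end{proof}

\subsection{Cover ideals}
A monomial $\x^c$ lies in $J(G)^{(n)}$ exactly when $c_u+c_v\ge n$ for all $uv\in E$. If $G$ is bipartite, then $J(G)^{(n)}=J(G)^n$ for all $n$ \cite[Theorem 5.1]{HHT}, and so $\sdst(J(G))=\dst(J(G))$.

\begin{lem}[{\cite[Theorems 3.2 and 3.4]{HKTT}}]\label{limit}
The sequence $\depth R/J(G)^{(n)}$ is non-increasing, with limit $r-1-\nu_0(G)$.
\end{lem}

\section{Exact formulas}

In this section we prove Theorem 1. We first encode layerings by weights.

\begin{defn}
An \emph{$n$-weighting} of $G$ is a map $b\colon W\to\{1,\ldots,n\}$, with $W\subseteq V$, such that $b_u+b_v\ge n+1$ for every edge $uv$ of $G[W]$. Its \emph{tight graph} $T(b)$ has vertex set $W$, and its edges are those $uv\in E(G[W])$ with $b_u+b_v=n+1$.

If $G$ is bipartite with sides $X,Y$, a \emph{chain of length $n$} is a family of pairwise disjoint, possibly empty, sets $A_1,\ldots,A_n\subseteq X$ and $B_1,\ldots,B_n\subseteq Y$ such that edges join $A_i$ to $B_j$ only when $i\le j$. Its \emph{layers} are the induced subgraphs $G[A_i\cup B_i]$.
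\end{defn}

\begin{lem}\label{dict}
The tight graphs of the $n$-weightings of $G$ are exactly the graphs obtained as the disjoint union of all layers of an $n$-layering. If $G$ is bipartite, the same holds with chains of length $n$ in place of $n$-layerings.
\end{lem}
\begin{proof}
Let $k=\lfloor n/2\rfloor$. Giving a map $b\colon W\to\{1,\ldots,n\}$ amounts to giving the disjoint sets
$$A_i=b^{-1}(k+1-i),\qquad B_i=b^{-1}(n-k+i)\qquad(1\le i\le k)$$
and, if $n$ is odd, $C=b^{-1}(k+1)$. Put $A=\bigcup A_i$ and $B=\bigcup B_i$. Then $b_u+b_v$ is
\begin{itemize}
\item at most $n$, if $u\in A$ and $v\in A\cup C$;
\item equal to $n+1+j-i$, if $u\in A_i$ and $v\in B_j$;
\item equal to $n+1$, if $u,v\in C$;
\item at least $n+2$, if $u\in B$ and $v\in B\cup C$.
\end{itemize}
So $b$ is an $n$-weighting if and only if these sets form an $n$-layering. In that case the edges of $T(b)$ are the edges of the layers.

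In the bipartite case, use $A_i=X\cap b^{-1}(n+1-i)$ and $B_i=Y\cap b^{-1}(i)$. Again $b_u+b_v=n+1+j-i$ for $u\in A_i$ and $v\in B_j$.
\end{proof}

Let $\rho_n(G)$ be the maximum of $\rho(\L)$ over all $n$-layerings of $G$. By Lemma \ref{dict}, it is also the maximum of $\rho(T(b))$ over all $n$-weightings. For bipartite $G$, it is the maximum of $\rho(\L)$ over all chains $\L$ of length $n$.

\begin{thm}\label{main}
For every graph $G$ and every $n\ge1$, we have $\pd J(G)^{(n)}=\rho_n(G)$. Equivalently, $\depth R/J(G)^{(n)}=r-1-\rho_n(G)$.
\end{thm}
\begin{proof}
The two statements are equivalent by the Auslander--Buchsbaum formula. Write $I=J(G)^{(n)}$.

We first describe $\mathcal K^c(I)$ when $\x^c\in I$. Its vertex set is
$$W=\{v\mid c_v\ge1\text{ and }c_u+c_v\ge n+1\text{ for all }u\in N(v)\}.$$
Let $\tau\subseteq W$, and lower by one the entries of $c$ indexed by $\tau$. An edge with at most one end in $\tau$ keeps weight at least $n$. An edge $uv\subseteq\tau$ does so if and only if $c_u+c_v\ne n+1$. Therefore
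\begin{equation}\label{key}
\mathcal K^c(I)=\Delta(T),
\end{equation}
where $T$ is the graph on $W$ formed by the edges $uv$ of $G[W]$ with $c_u+c_v=n+1$.

Let $d=\pd I$ and choose $c$ with $\beta_{d,c}(I)\ne0$. Then $\x^c\in I$, and Lemma \ref{koszul} with \eqref{key} gives $\h_{d-1}(\Delta(T))\ne0$. So $\rho(T)\ge d$, and every $v\in W$ lies on an edge of $T$. The latter forces $c_v\le n$. Thus $c|_W$ is an $n$-weighting with tight graph $T$, and $d\le\rho_n(G)$.

Conversely, let $d=\rho_n(G)$, which we may assume is positive. A restriction of an $n$-weighting is an $n$-weighting. Hence, by \eqref{hoch}, there is an $n$-weighting $b$ with domain $U$ such that $\h_{d-1}(\Delta(T(b)))\ne0$. Consider $I'=J(G[U])^{(n)}$ in $S=K[x_v\mid v\in U]$. Applying \eqref{key} to $G[U]$ and $c=b$ gives $\mathcal K^b(I')=\Delta(T(b))$, so $\pd I'\ge d$. After inverting the variables $x_v$ with $v\notin U$, the ideal $I$ becomes the extension of $I'$ to a Laurent polynomial ring over $S$. This ring is faithfully flat over $S$, so $\pd I\ge\pd I'\ge d$.
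\end{proof}

\begin{thm}\label{stab}
For every graph $G$,
$$\sdst(J(G))=\min\{n\mid\rho_n(G)=\nu_0(G)\}.$$
This is the least $n$ for which $G$ has an $n$-layering $\L$ with saturated layers and $\nu_0(\L)=\nu_0(G)$. If $G$ is bipartite, $\dst(J(G))$ is the least length of a chain with these two properties.
\end{thm}
\begin{proof}
The displayed equality follows from Theorem \ref{main} and Lemma \ref{limit}.

Let $\L$ be an $n$-layering. List a maximum ordered matching of the core, followed by maximum ordered matchings of $G(A_1,B_1),\ldots,G(A_k,B_k)$. By Lemma \ref{side}, the latter may be chosen with their free vertices in the sets $A_i$. The two conditions defining a layering show that the whole list is an ordered matching of $G$. Hence
$$\rho(\L)\le\nu_0(\L)\le\nu_0(G).$$
So $\rho(\L)=\nu_0(G)$ if and only if all layers are saturated and $\nu_0(\L)=\nu_0(G)$. The same argument applies to chains.
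\end{proof}

The next lemma links these formulas to alternating paths. Its proof follows \cite[Section 2]{BHHT} and \cite[Lemmas 2.8--2.10]{HTV}.

\begin{lem}\label{alpha}
The number $\alpha_n(G)$ is the maximum of $\nu'(\L)$ over all $n$-layerings of $G$. If $G$ is bipartite, it is also the maximum over all chains of length $n$.
\end{lem}
\begin{proof}
By Lemma \ref{dict}, it suffices to show that a matching $M$ is an induced matching of some $T(b)$ if and only if it can be ordered and $\ell(M)\le2n-1$.

Let $M$ be induced in $T(b)$. The edges of $M$ have weight $n+1$, and the other edges of $G[V(M)]$ have weight at least $n+2$. Label the edges $u_iv_i$ of $M$ so that $b_{u_i}\le b_{v_i}$ and $b_{u_1}\ge b_{u_2}\ge\cdots$. Since $b_{u_i}+b_{u_j}\le n+1$, the $u_i$ are independent. An edge $u_iv_j$ with $i\ne j$ gives $b_{u_i}>b_{u_j}$, so $i<j$. Thus $M$ is ordered. Now take an alternating path of length $2m-1$ that begins and ends in $M$. Summing $b$ along it in two ways gives $m(n+1)\ge(m-1)(n+2)+2$, that is, $m\le n$.

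Conversely, let $M=\{u_iv_i\}$ be ordered with $\ell(M)\le2n-1$. Let $p_i\le n$ be the largest number of edges of $M$, counted with repetition, on an alternating path starting with $v_i\to u_i$. An edge $u_iv_j$ with $i\ne j$ gives $p_i\ge p_j+1$. An edge $v_iv_j$ gives $p_i+p_j\le n$. Hence $b_{u_i}=p_i$ and $b_{v_i}=n+1-p_i$ define an $n$-weighting on $V(M)$ whose tight edges are exactly those of $M$.
\end{proof}

Since $\nu'\le\rho$, we get $\alpha_n(G)\le\rho_n(G)$. Together with \eqref{lambda}, this recovers \eqref{old} and \eqref{htv}.

\section{Graphs attaining the bound}

By Theorem \ref{stab} and Lemma \ref{alpha}, equality holds in \eqref{old} whenever every saturated layer satisfies $\nu'=\nu_0$. We first obtain this property by excluding some short cycles.

\begin{lem}\label{short}
If $H$ is saturated and has no induced cycle of length $3$, $5$, $6$ or $8$, then $\nu'(H)=\nu_0(H)$.
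\end{lem}
\begin{proof}
We use induction on $d=\rho(H)=\nu_0(H)$, the case $d\le1$ being clear. Passing to an induced subgraph, we may assume that $H$ is $d$-critical. The hypothesis implies that $H$ has no closed walk of length $3$ or $5$.

Fix a vertex $v$ and put $H'=H\setminus N[v]$. Any ordered matching of $H'$ can be extended by a last edge with free vertex $v$, so $\nu_0(H')\le d-1$. By Lemma \ref{crit}, $\rho(H')\ge d-1$. By induction, $H'$ has an induced matching $M$ of size $d-1$.

Take $x\in N(v)$. If $x$ has no neighbor in $V(M)$, then $M\cup\{vx\}$ is an induced matching and we are done. Suppose instead that $x$ is adjacent to $y$, where $yz\in M$. We shall construct an ordered matching of size $d+1$, which is a contradiction.

By Lemma \ref{crit}, there are $x'\in N(v)\setminus N(y)$ and $w\in N(z)\setminus N(x)$. Since $M$ is induced and $w\ne y$, we have $w\notin V(M)$. Consider the walk
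$$w\to z\to y\to x\to v\to x'.$$
Its vertices are distinct, by the choices made and the absence of short odd closed walks. For the latter reason it has no chord between vertices at even distance. The pairs $wx$, $zv$, $yx'$ are non-edges. Finally, $wx'$ is a non-edge, as otherwise we would have an induced $6$-cycle. So the walk is an induced path.

Let $M_1$ be the set of edges of $M\setminus\{yz\}$ with an end adjacent to $w$, and let $M_2$ consist of the other edges of $M\setminus\{yz\}$. Write an edge of $M_1$ as $pq$ with $qw\in E(H)$. Then $pw\notin E(H)$, since there are no triangles. We claim that $p$ is adjacent to neither $x$ nor $x'$.

If $px$ were an edge, then $x,y,z,w,q,p$ would be a $6$-cycle. It would be induced, because $xw$, $yq$, $zp$ are non-edges and chords at even distance are excluded. So $px\notin E(H)$. If $px'$ were an edge, then $x',v,x,y,z,w,q,p$ would be an $8$-cycle. Its pairs at distance three are
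$$x'y,\quad vz,\quad xw,\quad yq,\quad zp,\quad wx',\quad qv,\quad px,$$
and none of them is an edge. So this cycle would be induced as well, and the claim follows.

Now list, with the free vertex written first,
$$\text{the edges of }M_2,\qquad vx',\quad yx,\quad wz,\qquad\text{the edges }pq\text{ of }M_1,$$
where the edges of $M_2$ are oriented arbitrarily. By what we have shown, the free vertices are independent and none is adjacent to an earlier partner. This is an ordered matching of size $(d-2)+3=d+1$.
\end{proof}

\begin{thm}\label{girth}
If $G$ has no induced cycle of length $3$, $5$, $6$ or $8$, then $\sdst(J(G))=(\ell(G)+1)/2$.
\end{thm}
\begin{proof}
Every layer satisfies the same hypothesis as $G$. This is clear for the core. For a layer $G(A_i,B_i)$, consider an induced cycle of length $6$ or $8$ in it. A chord of this cycle in $G$ joins two vertices of $B_i$, and so creates a cycle of length $3$ or $5$, which is impossible. Hence the cycle would be induced in $G$.

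Let $n=\sdst(J(G))$ and take $\L$ as in Theorem \ref{stab}. Lemma \ref{short} gives $\nu'(\L)=\nu_0(G)$. Thus $(\ell(G)+1)/2\le n$ by Lemma \ref{alpha} and \eqref{lambda}. The reverse inequality is \eqref{old}.
\end{proof}

\begin{exam}\label{four}
None of the four lengths can be omitted from Theorem \ref{girth}. Let $D_m$ be the bipartite complement of $C_{2m}$, so that $D_4\cong C_8$. Each of the graphs
$$\overline{C_6},\qquad C_5,\qquad D_5,\qquad D_4$$
is saturated and has $\nu'<\nu_0$. Hence each has $\sdst=1<(\ell+1)/2$. Among the lengths $3,5,6,8$, their induced cycles have only length $3$, $5$, $6$ and $8$, respectively.
\end{exam}
\begin{proof}
For the first two graphs, $\Delta$ is a polygon, the independence number is $2$, and $\nu'=1$. So $\rho=\nu_0=2$.

Let $m\ge4$. The complex $\Gamma(D_m)$ is an $m$-gon, so $\rho(D_m)\ge3$ by Lemma \ref{susp}. By Lemma \ref{side}, an ordered matching of size $4$ in $D_m$ would give a $4$-cycle in $C_{2m}$. An induced matching of size $3$ would give a $6$-cycle. Hence $\rho=\nu_0=3$ and $\nu'\le2$. An induced $8$-cycle of $D_5$ would give an $8$-cycle in $C_{10}$. The remaining assertions are immediate.
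\end{proof}

We do not know whether equality holds in \eqref{old} for every bipartite graph that has no induced $D_m$ with $m\ge4$. Next we settle the case $\nu=\nu_0$ with no restriction on pentagons.

\begin{prop}\label{pent}
Let $\nu(G)=\nu_0(G)$ and $\lambda=(\ell(G)+1)/2$. Then $\sdst(J(G))=\lambda-1$ if $\lambda$ is even and $G$ has a $(\lambda-1)$-layering whose layers together form $e$ disjoint edges and $p$ disjoint pentagons with $e+2p=\nu(G)$. Otherwise $\sdst(J(G))=\lambda$. The first case can occur only if $G$ has an induced pentagon.
\end{prop}
\begin{proof}
Let $n\ge\delta=\sdst(J(G))$, and take an $n$-layering with $\rho(\L)=\nu(G)$. Since $\rho(\L)\le\nu(\L)\le\nu(G)$, each layer has $\rho=\nu$. By Lemma \ref{known}(3), we can shrink the layers, without changing $\rho(\L)$, until every component is an edge or a pentagon. Pentagons occur only in the core, so they are induced in $G$. If there are none, then $\alpha_n(G)=\nu_0(G)$ and $\lambda\le n$.

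There is no core for $n=2\lceil\delta/2\rceil$, so $\delta\le\lambda\le2\lceil\delta/2\rceil$. Thus either $\delta=\lambda$, or $\delta=\lambda-1$ is odd. In the latter case, $n=\delta$ gives a layering of the stated form with $p\ge1$. Conversely, a layering of that form has $\rho(\L)=\nu_0(G)$, so $\delta\le\lambda-1$.
\end{proof}

We now turn to the whole depth function.

\begin{thm}\label{whole}
The equality $\depth R/J(G)^{(n)}=r-1-\alpha_n(G)$ holds for all $n\ge1$ in each of the following cases:
\begin{enumerate}
\item $G$ is bipartite and $\rho(H)=\nu'(H)$ for every induced subgraph $H$;
\item $G$ is weakly chordal and each even cycle of length at least $6$ has an odd chord.
\end{enumerate}
In particular, it holds for chordal bipartite graphs and for strongly chordal graphs. In all these cases $\sdst(J(G))=(\ell(G)+1)/2$.
\end{thm}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{alpha}, it is enough to show that $\rho=\nu'$ on all layers. In case (1) we use chains, whose layers are induced subgraphs.

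In case (2), the core is weakly chordal. An odd chord of a cycle of $G(A_i,B_i)$ joins $A_i$ to $B_i$, and hence belongs to $G(A_i,B_i)$. So this layer is chordal bipartite, and thus weakly chordal. Now apply Lemma \ref{known}(2). The last assertion follows from Theorem \ref{stab} and \eqref{lambda}.
\end{proof}

The hypothesis in (1) is the case $n=1$ of the conclusion for all induced subgraphs. So for bipartite graphs, \eqref{htv} is an equality for all induced subgraphs and all $n$ as soon as this is true for $n=1$. For chordal graphs the situation is different.

\begin{lem}\label{split}
Let $H$ be a nonempty bipartite graph with sides $X,Y$ and no isolated vertex. Let $\widehat H$ be obtained from $H$ by making $Y$ a clique. Then $\widehat H$ is chordal, and
$$\rho_1(\widehat H)=1,\qquad\rho_2(\widehat H)\ge\rho(H),\qquad\nu_0(\widehat H)=\nu_0(H).$$
Moreover, $\alpha_{2k+\varepsilon}(\widehat H)\le k\,\nu'(H)+\varepsilon$ for $\varepsilon\in\{0,1\}$.
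\end{lem}
\begin{proof}
The graph $\widehat H$ is the union of a clique and an independent set. So it is chordal with $\nu'=1$, and $\rho_1(\widehat H)=\rho(\widehat H)=1$. The pair $(X,Y)$ is a $2$-layering with layer $H$, so $\rho_2(\widehat H)\ge\rho(H)$.

Lemma \ref{side} gives $\nu_0(\widehat H)\ge\nu_0(H)$. Conversely, suppose that an ordered matching of $\widehat H$ has a free vertex $u_i\in Y$. The other free vertices lie in $X$, and their partners are adjacent to $u_i$. Hence $i=1$. Replacing $u_1v_1$ by $xu_1$, with $x\in N_H(u_1)$, gives an ordered matching of $H$ of the same size.

Finally, consider an induced matching of a layer $\widehat H(A,B)$. If one of its edges has its $A$-end in $Y$, it is the only edge, because the $B$-end of any other edge would lie in $Y$. Otherwise it is an induced matching of $H$. So the layer has $\nu'\le\nu'(H)$. The core has $\nu'\le1$, and Lemma \ref{alpha} applies.
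\end{proof}

\begin{exam}\label{sun}
Let $G=\widehat{C_8}$. Its vertices are a clique $y_1,\ldots,y_4$ and four vertices $z_i$, with $z_i$ adjacent to $y_i$ and $y_{i+1}$ (indices modulo $4$). By Example \ref{four} and Lemma \ref{split}, $\rho_2(G)=\nu_0(G)=3$ and $\alpha_2(G)\le2$. Hence, over every field,
$$\depth R/J(G)^{(2)}=4<5\le r-1-\alpha_2(G).$$
Since $G$ is chordal, this disproves \cite[Conjecture 2.13]{HTV}.
\end{exam}

\section{The range of the invariants}

In this section we prove Theorem 3. We first need saturated graphs with small induced matching number. The construction below is Danzer's power construction \cite{D}, written in terms of bipartite graphs. The homology computation is the standard one for real moment-angle complexes (see \cite{BP}).

\begin{lem}\label{Hd}
For every $d\ge1$ there is a bipartite graph $H_d$ without isolated vertices such that $\nu'(H_d)\le2$ and $\rho(H_d)=\nu_0(H_d)=d$ over every field.
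\end{lem}
\begin{proof}
Let $H_1$ be an edge and $H_2$ two disjoint edges. Given $H=H_d$ with $d\ge2$ and sides $X,Y$, define $H_{d+1}$ on the sides
$$X^+=\{(x,\varepsilon)\mid x\in X,\ \varepsilon\in\{0,1\}^{N(x)}\},\qquad Y^+=\{0,1\}^Y,$$
by joining $(x,\varepsilon)$ to $f\in Y^+$ when $f|_{N(x)}\ne\varepsilon$. This graph has no isolated vertex.

\emph{Step 1: $\nu_0(H_{d+1})\le\nu_0(H)+1$.} By Lemma \ref{side}, take a maximum ordered matching with free vertices $(x_i,\varepsilon_i)$ and partners $f_i$, where $1\le i\le s$. Then $f_j|_{N(x_i)}=\varepsilon_i$ for $j<i$. For $i\ge2$, choose $y_i\in N(x_i)$ with $f_i(y_i)\ne\varepsilon_i(y_i)=f_1(y_i)$. If $2\le j<i$, then $f_j$ and $f_1$ agree on $N(x_i)$, so $y_j\notin N(x_i)$. Hence $x_2y_2,\ldots,x_sy_s$ is an ordered matching of $H$.

\emph{Step 2: $\nu'(H_{d+1})\le2$.} Suppose that $(x_i,\varepsilon_i)$ and $f_i$, for $i=1,2,3$, form an induced matching. Choose $y_i\in N(x_i)$ with $f_i(y_i)\ne\varepsilon_i(y_i)$. If $\{i,j,m\}=\{1,2,3\}$, then $f_i$ and $f_m$ differ at $y_i$ but agree on $N(x_j)$. So $y_i\notin N(x_j)$, and the edges $x_iy_i$ form an induced matching of size $3$ in $H$. This is impossible.

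\emph{Step 3: $\h_{d-2}(\Gamma(H_d))\ne0$ for all $d\ge2$.} The complex $\Gamma(H_2)$ consists of two points. For the inductive step, let $Z\subseteq[0,1]^Y$ be the union of the faces $\{t\mid t|_{N(x)}=\varepsilon\}$ of the cube. The complex $\Gamma(H_{d+1})$ is the union of the full simplices on the vertex sets of these faces. The two covers have the same nerve, and all their nonempty intersections are contractible. So $\Gamma(H_{d+1})$ is homotopy equivalent to $Z$.

A face of the cube lies in $Z$ exactly when its set of free coordinates belongs to $\Gamma(H)$. The cellular chain complex of $[0,1]$ has the basis $p=[0]$, $q=[1]-[0]$, $e$, where $\partial e=q$. So the chain complex of $Z$ has a basis of words in $\{p,q,e\}^Y$ whose set of $e$-positions lies in $\Gamma(H)$. The differential preserves the positions of $p$. Hence the words without $p$ span a direct summand. This summand is the augmented chain complex of $\Gamma(H)$, shifted by one degree. Thus $\h_{d-2}(\Gamma(H))$ embeds in $H_{d-1}(Z;K)$, as required.

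Step 3 and Lemma \ref{susp} give $\rho(H_d)\ge d$, while Step 1 gives $\nu_0(H_d)\le d$.
\end{proof}

\begin{cor}\label{gap}
For $d\ge2$, the chordal graph $G=\widehat{H_d}$ satisfies
$$\depth R/J(G)^{(2)}=r-1-d,\qquad\alpha_2(G)\le2,$$
$$\sdst(J(G))=2,\qquad(\ell(G)+1)/2\ge d.$$
\end{cor}
\begin{proof}
Lemma \ref{split} gives $\rho_1(G)=1$, $\rho_2(G)=\nu_0(G)=d$ and $\alpha_n(G)\le n$. Apply Theorems \ref{main} and \ref{stab} and \eqref{lambda}.
\end{proof}

The next lemma shows that the graphs $H_d$ are extremal.

\begin{lem}\label{half}
A bipartite graph $H$ with $\rho(H)\ge d$ has a chain $\L$ of length $\lceil d/2\rceil$ with $\nu'(\L)\ge d$.
\end{lem}
\begin{proof}
This is clear for $d\le1$. For $d\ge2$, we may assume that $H$ is $d$-critical, with sides $X,Y$. Take $x\in X$. By Lemma \ref{crit}, $H\setminus N[x]$ has a $(d-1)$-critical induced subgraph $H'$. Take $x'\in X\cap V(H')$. Then $\rho(H'\setminus N[x'])\ge d-2$, so by induction this graph has a chain of length $\lceil d/2\rceil-1$ with total $\nu'$ at least $d-2$.

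Lemma \ref{crit}, applied to $H$, gives $y\in N(x)\setminus N(x')$ and $y'\in N(x')\setminus N(x)$. Append $(\{x,x'\},\{y,y'\})$ to the chain as its last layer. This layer consists of two disjoint edges.
\end{proof}

Let $G'$ and $G''$ be disjoint nonempty bipartite graphs without isolated vertices, with sides $X',Y'$ and $X'',Y''$. Let $G'\triangleright G''$ be their union together with all edges between $X'$ and $Y''$. Let $G'\bowtie G''$ be obtained by adding also all edges between $X''$ and $Y'$. Both graphs have sides $X'\cup X''$ and $Y'\cup Y''$. Put $\rho_0=\alpha_0=0$.

\begin{lem}\label{ops}
Let $(\varphi,\varphi_n)$ be either $(\rho,\rho_n)$ or $(\nu',\alpha_n)$. Then:
\begin{enumerate}
\item $\varphi_n(G'\sqcup G'')=\varphi_n(G')+\varphi_n(G'')$;
\item $\varphi_n(G'\triangleright G'')=\max\{\varphi_a(G')+\varphi_{n-a}(G'')\mid0\le a\le n\}$;
\item $\rho_n(G'\bowtie G'')=\max\{\rho_n(G'),\rho_n(G'')\}$, provided $\rho(G')\ge2$.
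\end{enumerate}
\end{lem}
\begin{proof}
We compute with chains. Part (1) is clear. So are the inequalities $\ge$ in (2) and (3), by concatenating or including chains.

We use the following remark. If $\varphi(H)\ge2$, then $H$ has an induced subgraph $F$ with $\varphi(F)=\varphi(H)$ in which no neighborhood of a vertex contains that of another. Indeed, take a maximum induced matching, or use Lemma \ref{crit}. We call $F$ a \emph{witness} for $H$.

(2) Take a chain of length $n$, and let $a$ be the largest index with $A_a\cap X'\ne\emptyset$. If there is none, all layers have their edges in $G''$. Otherwise $B_j\subseteq Y'$ for $j<a$ and $A_i\subseteq X''$ for $i>a$. So the layers before the $a$-th have their edges in $G'$, and those after it have their edges in $G''$.

Let $H$ be the $a$-th layer. If $\varphi(H)\ge2$, a witness cannot meet both $X'$ and $X''$, nor both $Y'$ and $Y''$, because this would give nested neighborhoods. It is neither complete bipartite nor edgeless, so it lies in $G'$ or in $G''$. Replace $H$ by the witness. If $\varphi(H)\le1$, replace $H$ by an edge $xy$ of $G'$ with $x\in A_a$. Here $y\notin B_j$ for $j<a$, since $y$ is adjacent to $x$. In both cases we obtain a chain of $G'$ and a chain of $G''$, of total length $n$, with no loss in the sum of $\varphi$.

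(3) Take a chain, discard its edgeless layers, and suppose that $m$ layers remain.

Suppose first that $m\le1$. For an induced subgraph $H$ of $G'\bowtie G''$, the complex $\Gamma(H)$ is the union of $\Gamma(H\cap G')$ and $\Gamma(H\cap G'')$, which have disjoint vertex sets. By Lemma \ref{susp} and \eqref{hoch}, $\rho(G'\bowtie G'')\le\max\{2,\rho(G'),\rho(G'')\}$. This settles the case.

Now let $m\ge2$. There is no edge between $A_i$ and $B_j$ for $j<i$. So $A_2,\ldots,A_m$ and $B_1,\ldots,B_{m-1}$ all lie in the same one of the two graphs, which we call $G_0$. A vertex of $A_1$ outside $G_0$ is adjacent to all of $B_1$, and so belongs to no witness for the first layer. If this layer has $\rho\ge2$, replace it by a witness. Otherwise replace it by an edge $xy$ of $G_0$ with $y\in B_1$, noting that $x\notin A_i$ for $i>1$. Treat the last layer symmetrically. The result is a chain of $G_0$ with the same value of $\rho$.
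\end{proof}

\begin{thm}\label{triples}
Let $\delta,\lambda,d$ be positive integers. There is a bipartite graph $G$ with
$$\dst(J(G))=\delta,\qquad(\ell(G)+1)/2=\lambda,\qquad\nu_0(G)=d$$
if and only if $\delta\le\lambda\le(d+\delta)/2$.
\end{thm}
\begin{proof}
Let $G$ be such a graph. Then $\delta\le\lambda$ by \eqref{old}. By Theorem \ref{stab}, $G$ has a chain of length $\delta$ whose layers have regularities $\rho=d_1,\ldots,d_\delta$ with sum $d$. Replace each layer by the chain that Lemma \ref{half} provides inside it. We obtain a chain $\L$ of $G$ with $\nu'(\L)\ge d$, of length $\sum\lceil d_i/2\rceil\le(d+\delta)/2$. Hence $\lambda\le(d+\delta)/2$ by Lemma \ref{alpha} and \eqref{lambda}.

Conversely, put $m=2(\lambda-\delta)+1$. We have $\rho_a(H_m)=m$ for all $a\ge1$. Since $\alpha_a(H_m)\le2a$, Lemma \ref{half} shows that $\alpha_a(H_m)$ first equals $m$ at $a=\lambda-\delta+1$. Let
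$$G_1=H_m\triangleright K_2\triangleright\cdots\triangleright K_2,$$
with $\delta-1$ copies of $K_2$. By Lemma \ref{ops}(2), both $\rho_n(G_1)$ and $\alpha_n(G_1)$ have limit $m+\delta-1=2\lambda-\delta$. The first reaches it at $n=\delta$, and the second at $n=\lambda$. Let $G$ be the disjoint union of $G_1$ and $d-2\lambda+\delta$ further edges. By Lemma \ref{ops}(1), Theorem \ref{stab} and \eqref{lambda}, $G$ has the required invariants.
\end{proof}

We end with the classification of depth functions. By contrast, every convergent function with values in $\mathbb N$ is the depth function of some monomial ideal \cite{HHTT}.

\begin{thm}\label{functions}
Let $f\colon\mathbb Z_{>0}\to\mathbb Z_{>0}$. There is a bipartite graph $G$, on some number $r$ of vertices, with
$$\depth R/J(G)^n=r-1-f(n)\quad\text{for all }n\ge1$$
if and only if $f$ is bounded and non-decreasing and $f(n)/n$ is non-increasing.
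\end{thm}
\begin{proof}
By Theorem \ref{main}, the question is whether $f(n)=\rho_n(G)$ for some bipartite $G$. The function $\rho_n(G)$ is bounded by $\nu_0(G)$, and it is non-decreasing because we may add an empty layer. Deleting a layer with the smallest $\rho$ from a chain of length $n+1$ gives $\rho_n(G)\ge\frac n{n+1}\rho_{n+1}(G)$. So the conditions are necessary.

Conversely, let $f$ satisfy them. For $m\ge1$, write $f(m)=b_1+\cdots+b_m$ with integers $b_1\ge\cdots\ge b_m\ge0$ and $b_1-b_m\le1$. Put
$$G_m=b_1K_2\triangleright\cdots\triangleright b_mK_2,$$
omitting the terms with $b_i=0$. By Lemma \ref{ops}(2), $\rho_n(G_m)$ equals $s_n=b_1+\cdots+b_{\min(n,m)}$.

We claim that $s_n\le f(n)$ for all $n$, with equality for $n=m$. For $n\ge m$ this is clear. For $n<m$ we have $b_{n+1}=\lfloor s_{n+1}/(n+1)\rfloor$, so descending induction gives
$$s_n=\left\lceil\frac{n\,s_{n+1}}{n+1}\right\rceil\le\left\lceil\frac{n\,f(n+1)}{n+1}\right\rceil\le f(n).$$

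Let $N$ be the least index from which $f$ is constant. If $f(1)\ge2$, then $\rho(G_1)\ge2$. By the claim and Lemma \ref{ops}(3), the graph $G=G_1\bowtie\cdots\bowtie G_N$ satisfies $\rho_n(G)=f(n)$ for all $n$.

If $f(1)=1$, then $f(n)\le n$. Moreover, $f(n)<n$ implies $f(n+1)<f(n)+1$. Hence $f(n)=\min\{n,N\}$, and $G=G_N$ has the required depth function.
\end{proof}

\end{document}
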